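\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
{\Huge What input-scale variations measure in\\[2mm] parton distribution analyses}\\[10mm]
\parbox{0.8\textwidth}{\small
The dependence of a parton distribution fit on the input scale is known to give a lower limit on its procedural bias. We determine how much of the bias it measures. For polynomial inputs of degree $n$ and evolution through NNLO, the parametrizations at \emph{all} input scales are shown to lie, to accuracy $\eps$, between two explicit spaces whose dimensions differ by $O(\ln^2(n/\eps))$. For $\eps$ a large inverse power of $n$ this order is optimal. Two fits therefore bound the $\chi^2$ profile and the value of $\alpha_s$ obtained at every input scale. For random distributions of finite smoothness the variation detects only a fraction $O(\ln n/\sqrt n)$ of the bias. A stronger estimator is given, which yields the absolute bias for analytic inputs.}
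\end{center}
\vspace{6mm}

A global analysis parametrizes the parton distribution functions (PDFs) at an input scale $Q_0$ and evolves them to the scales of the data. Since the evolution can be inverted, a completely flexible fit would not depend on $Q_0$. Jimenez-Delgado \cite{JD} used this to attribute the observed dependence to \emph{procedural bias}. He concluded that the variation with $Q_0$ is a lower limit on that bias, and proposed to use it as an error estimate on the assumption that the remainder is negligible. For $\alpha_s(M_Z^2)$ he found about $0.0006$, comparable to the experimental error.

Variations of $Q_0$ are part of the parametrization uncertainty of HERAPDF \cite{HERA}, and the stability of the NNPDF fits has been checked at four input scales \cite{GGR}. Parametrization bias has also been studied with Chebyshev expansions \cite{Pumplin,MSTW,MSHT}, with closure tests \cite{closure} and with 287 alternative functional forms \cite{CT25}, and a reconstruction without an ansatz has been formulated \cite{Hanninen}. The comparisons in these studies involve finite lists of fits. To our knowledge there is no upper bound which holds for all input scales, and no result on the fraction of the bias that their variation detects. In this letter we obtain both, and construct an estimator which improves on the lower limit of \cite{JD}. We consider the part of the bias which is due to the parametrization. The results are analytic, and the longer proofs are given in the Appendix.

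We work on a window $x_0\le x\le1$, $x_0>0$, which is closed under evolution, and write $y=\ln(1/x)$ and $z=\sqrt x\in I=[z_0,1]$. Fits are compared at a reference scale $Q_r\ge Q_0$, with a fixed number of flavors between the two scales. At $Q_r$ the $d$ independent distributions form a vector $h=(xf_1,\dots,xf_d)$, with norm $\|h\|^2=\sum_i\int h_i^2\,dy$. The inputs are
\begin{equation}
xf_i(x,Q_0^2)=x^{a_i}(1-x)^{b_i}\,p_i(\sqrt x),\qquad p_i\in\Pol_n ,
\label{input}
\end{equation}
where $\Pol_n$ denotes the real polynomials of degree at most $n$. This includes the quark inputs of \cite{JD} ($n=4$) and the Chebyshev form of \cite{MSTW,MSHT}. The parameters $\theta=(Q_0,\alpha_s,a_i,b_i)$ range over a compact product set $\Theta$, with all $b_i>0$ and a finite running coupling. Let $w$ be the diagonal matrix of prefactors in Eq.~\ref{input} and $E$ the exact evolution operator from $Q_0$ to $Q_r$. A fit with given $\theta$ explores the space $V_\theta=Ew\,\Pol_n^d$.

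The evolution is $\partial h/\partial\ln Q^2=P*h$, a convolution in $y$. We assume only that, uniformly in $\Theta$,
\begin{equation}
P(y)=A\,[1/y]_+ +A_\delta\,\delta(y)+R(y),\qquad |R(y)|\le C|y|^{-1/2}e^{C|y|}\quad\text{for }|\arg y|\le\pi/4 ,
\label{kernel}
\end{equation}
with $A$ diagonal and non-negative, $A_\delta$ bounded, and $R$ holomorphic in this sector. The $\overline{\rm MS}$ kernels through NNLO \cite{MVV}, singlet included, have this form. Indeed, their cusp coefficients are positive, and their remainders are harmonic polylogarithms with rational prefactors, which are singular only at $x=0,\pm1,\infty$ and grow logarithmically as $x\to1$. Throughout, $c$ and $C$ denote positive constants which do not depend on $\theta$, $n$ or the integer $J$ introduced next.

For $J\ge1$ we define a polynomial whose zeros accumulate just above $x=1$,
\begin{equation}
r(z)=\prod_{j=1}^{J^2}(z-z_j),\qquad z_j=\frac{1-z_0s_j^2}{1-s_j^2},\qquad s_j=2^{-j/J},
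\end{equation}
and two spaces of distributions at the scale $Q_r$,
\begin{equation}
W_-=(1-z)^L\,r^{\mu+1}\,\Pol_{n-k}^d\ \subset\ W_+=r^{-1}\,\Pol_{n+J+J^2}^d ,\qquad k=J+L+(\mu+1)J^2 .
\end{equation}
The integers $L$ and $\mu$ depend only on $\Theta$ and the kernels. Neither space refers to a particular input scale, coupling or set of exponents. We write $U\subset_\eps U'$ if $\dist(h,U')\le\eps\|h\|$ for all $h\in U$. Our main result is that \emph{for every $\theta\in\Theta$}
\begin{equation}
W_-\ \subset_\eps\ V_\theta\ \subset_\eps\ W_+ ,\qquad \eps=C\,n^Ce^{-cJ}.
\label{main}
\end{equation}
The first inclusion holds for $n\ge k$, and the second for all $n\ge1$. A prescribed accuracy $\eps$ is thus reached with $\dim W_+-\dim W_-=O(\ln^2(n/\eps))$. Of the $d(n+1)$ directions available to the fit, all but this small number are the same at every input scale. Moreover a single parametrization, $W_+$, contains all input scales at once.

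The count cannot be reduced. Let $\eps$ be a fixed, sufficiently large inverse power of $n$. Then for large $n$ \emph{any two spaces satisfying the inclusions in Eq.~\ref{main} obey}
\begin{equation}
\dim W_+-d(n+1)\ge c\ln^2n,\qquad d(n+1)-\dim W_-\ge c\ln^2n
\label{sharp}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\Theta$ contains two points with $Q_0=Q_r$ which differ only in one $b_i$, by $\lambda\in(0,1)$;
\item[(b)] a non-singlet distribution with fixed exponents is evolved at LO, and $\Theta$ contains the input scales $Q_r$ and $Q_0$, with $\lambda=\int_{Q_0^2}^{Q_r^2}A\,d\ln Q^2\in(0,1)$.
\end{itemize}
In case (b) the input scale alone produces the full count.

Several ingredients are borrowed. Approximating a given singular function with clustered poles goes back to Newman \cite{Newman}, and was developed into the ``lightning'' method in \cite{GT,HHT}. Fractional integrals, which describe the evolution near $x=1$, are known to map weighted polynomials to weighted polynomials \cite{HO}, and logarithmic ranks are familiar for Hankel matrices \cite{BT}. What is new in Eqs.~\ref{main} and \ref{sharp} is the enclosure from both sides of the entire evolved space, uniformly in $\theta$ and at an optimal additive cost.

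The first consequence holds for non-linear fits, such as those with hadronic data and a free coupling. Let $\chi(h,\alpha_s)$ be the square root of the $\chi^2$ function. We restrict the fits to $\|h\|\le M_0$ and assume that $\chi$ is Lipschitz in $h$ there, with constant $\Lambda$. Let $\chi_\pm(\alpha_s)$ be its minima over $W_\pm$, and $\chi_{Q_0}(\alpha_s)$ its minimum over the polynomials and exponents of Eq.~\ref{input}. By Eq.~\ref{main}, projecting a minimizer orthogonally onto the next space moves it by at most $M_0\eps$, and does not increase its norm. Hence \emph{for all input scales and couplings}
\begin{equation}
\chi_+(\alpha_s)-\Lambda M_0\eps\ \le\ \chi_{Q_0}(\alpha_s)\ \le\ \chi_-(\alpha_s)+\Lambda M_0\eps .
\label{bracket}
\end{equation}
Apply the left inequality at the best-fit value $\hat\alpha_s(Q_0)$ and the right one at the minimum of $\chi_-$. This gives
\begin{equation}
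\chi_+\big(\hat\alpha_s(Q_0)\big)\le\min_{\alpha_s}\chi_-(\alpha_s)+2\Lambda M_0\eps .
\label{alphas}
\end{equation}
Two scans therefore confine the whole curve $\hat\alpha_s(Q_0)$, of which seven points per parametrization were computed in \cite{JD}.

More can be said for data which are linear in the PDFs, at fixed $\alpha_s$ and without the restriction on $\|h\|$. Let $\chi^2=|D-\F h|^2$, with $\F$ bounded and the data $D$ normalized to unit covariance. Let $\kappa$ be the condition number of the fit in $W_+$, so that $\|\F\|\,\|h\|\le\kappa|\F h|$ on that space, and assume $\kappa\eps\le1/4$.\footnote{A penalty proportional to $\|h\|^2$, treated as additional data, keeps $\kappa$ bounded for any data set. Without it, a region of $x$ not covered by data can make $\kappa$ exponentially large in $n$.} Denote by $T_\theta$ and $T_\pm$ the fitted values of $\F h$ in $V_\theta$ and $W_\pm$. For a bounded linear prediction $X$, denote the fitted values by $X_\theta$ and $X_\pm$, and the $\Delta\chi^2=1$ errors in $W_\pm$ by $\sigma_\pm$. Then \emph{for all $\theta$ and $\theta'$}
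\begin{align}
|T_\theta-T_{\theta'}|&\le\sqrt{\chi_-^2-\chi_+^2}+12\kappa\eps|D| ,\label{spread}\\
\Big|X_\theta-\frac{X_++X_-}{2}\Big|&\le\frac12\sqrt{(\sigma_+^2-\sigma_-^2)(\chi_-^2-\chi_+^2)}+C\kappa^2\eps\,\frac{\|X\|\,|D|}{\|\F\|} .\label{envelope}
\end{align}
Since the bounds are uniform in $\theta$, they also cover fitted exponents. The difference of variances is the one familiar from Hausman's comparison of estimators \cite{Hausman}.

We can now examine the assumption that the bias not seen by the variation is negligible. For true distributions $h_*$ let $\Bi_\theta=\dist(\F h_*,\F V_\theta)$ be the absolute bias, i.e.\ the residual of a fit to exact data. Consider an ideal experiment, $c\|h\|\le|\F h|\le C\|h\|$ for all $h$, with exact data $D=\F h_*$, and a random truth of smoothness $m>0$,
\begin{equation}
h_*=\psi(z)\sum_{j\ge1}j^{-m-1/2}\,\xi_j\cos j\varphi,\qquad z=\frac{1+z_0}{2}+\frac{1-z_0}{2}\cos\varphi .
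\label{truth}
\end{equation}
The $\xi_j\in\mathbb R^d$ are independent standard Gaussian vectors. The cutoff $\psi$ equals $e^{-1/(z_*-z)}$ below some $z_*\in(z_0,1)$ and vanishes above it. Since the residual of a linear fit is additive, $h_*$ may also be read as a deformation of a realistic set of PDFs. For every $\eta\in(0,1)$, \emph{with probability at least $1-\eta-C/n$},
\begin{equation}
\sup_{\theta,\theta'}|T_\theta-T_{\theta'}|\ \le\ C\,\frac{\ln n}{\sqrt{\eta\,n}}\ \inf_\theta\Bi_\theta .
\label{fraction}
\end{equation}
The fraction of the bias detected thus tends to zero, even if every input scale and every set of exponents is tried. For flexible polynomial fits, stability under changes of $Q_0$ does not imply a small bias. In contrast, the mean of $\Bi_\theta^2$ lies between $cn^{-2m}$ and $Cn^{-2m}$. Raising the degree by a large fixed factor therefore exposes most of the bias, which supports the use of such tests in \cite{JD,Pumplin,MSTW}.

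The space $W_+$ also provides a better lower limit. For finitely many data $D=\F h_*+\text{noise}$, with unit covariance and no penalty, and for fixed $\theta$, define
\begin{equation}
\hat\Bi_\theta^2=\chi_\theta^2-\chi_+^2-d\,(J+J^2).
\label{estimator}
\end{equation}
The mean $\chi^2$ of a linear fit is its squared bias plus the number of degrees of freedom. With $\Bi_+=\dist(\F h_*,\F W_+)$ we obtain
\begin{equation}
\langle\hat\Bi_\theta^2\rangle=\Bi_\theta^2-\Bi_+^2,\qquad \Bi_+\le\inf_{\theta'}\Bi_{\theta'}+2\kappa\eps\,|\F h_*| ,
\label{better}
\end{equation}
where the inequality follows from Eq.~\ref{proj} below. A comparison of $\chi^2$ between input scales estimates $\Bi_\theta^2-\Bi_{\theta'}^2$. Up to terms of order $\kappa\eps$, Eq.~\ref{estimator} is therefore at least as large on average as the best such comparison, and its mean never exceeds $\Bi_\theta^2$.

For analytic inputs this limit is attained. Suppose that $h_*$ is evolved from a finite sum of terms $x^a(1-x)^b\ln^ix\,\ln^j(1-x)$ with $b>0$, each multiplied by an entire function of $\sqrt x$. The form of this input and its scale (at most $Q_r$) need not be known. Then
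\begin{equation}
\Bi_+\le C\|\F\|\,e^{-cJ},
\label{absolute}
\end{equation}
with constants depending on $h_*$. For such distributions one additional fit estimates the \emph{absolute} bias, up to an exponentially small systematic error. Eqs.~\ref{better} and \ref{absolute} do not require $n\ge k$.

Some limitations should be stated. We have not evaluated the constants or performed fits. The statements involving $W_-$ need $n\ge k$, which is beyond the degrees 4 to 6 in common use. They describe how the method behaves as its flexibility grows, and do not revise the number quoted in \cite{JD}. The range allowed by Eq.~\ref{alphas} may be conservative, since $\chi_-^2-\chi_+^2$ includes the noise absorbed by the extra parameters. Sum rules imposed on all of $0<x<1$, or frozen coefficients, select a subset of $V_\theta$. For such fits the second inclusion in Eq.~\ref{main} and the left inequality in Eq.~\ref{bracket} remain valid. The other results require the constraints to be written as terms of $\chi^2$ at the scale $Q_r$. Neural networks are not covered.

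To summarize, all input scales together move a polynomial parametrization in only $O(\ln^2(n/\eps))$ directions, and this order is in general attained. The variation can therefore be bounded from above by two fits which involve no input scale, while it may miss almost all of the procedural bias. A fit in the larger of the two spaces gives a stronger lower limit, which for analytic inputs converges to the absolute bias.

\section*{Appendix}

We denote by $\|\cdot\|_\infty$ the maximum over $I$ and over components. Let $t=\Phi(z)$, $|t|\ge1$, and $s$ be defined by
\begin{equation}
z=\frac{1+z_0}{2}+\frac{1-z_0}{4}\Big(t+\frac1t\Big),\qquad s=\frac{t-1}{t+1},\qquad\text{so that}\quad s^2=\frac{z-1}{z-z_0}.
\end{equation}
The sets $|\Phi|\le\rho$ are filled ellipses containing $I$. For $p\in\Pol_n$ we use the inequalities of Markov, Nikolskii and Bernstein \cite{DL},
\begin{equation}
\|p'\|_\infty\le Cn^2\|p\|_\infty,\qquad\|p\|_\infty\le Cn\|p\|,\qquad|p(z)|\le\|p\|_\infty|\Phi(z)|^n .
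\label{poly}
\end{equation}

\emph{Evolution at complex $x$.} Let $\gamma(N)$ be the Laplace transform of $P$ in $y$. The plus distribution contributes $-A(\ln N+\gamma_E)$, and the transform of $R$ is continued by rotating the integration ray to $\arg y=\mp\pi/4$. For large $N_0$ this gives $\gamma(N)=-A\ln N+O(1)$, holomorphic in the sector $\mathcal S=\{|\arg(N-N_0)|\le2\pi/3\}$. The Hermitian part of $\gamma$ lies between $-C\ln|N|-C$ and $C$. Gronwall's inequality therefore gives, for some $\sigma\ge0$,
\begin{equation}
\|E(N)\|\le C,\qquad\|E^{-1}(N)\|\le C|N|^\sigma,\qquad N\in\mathcal S .
\end{equation}
No commutativity is needed. By Plancherel's theorem on ${\rm Re}\,N=N_0$, the operator $E$ is bounded on the window.

Let $b_{\min}$ and $b_{\max}$ bound the $b_i$. Fix $\beta=\frac12\min(1,b_{\min})$ and integers $\mu\ge\sigma+2$ and $L\ge\mu+b_{\max}+1$. Let $K$ and $\bar K$ be the inverse transforms of $E/N$ and $E^{-1}/N^\mu$, which are bounded by $C|N|^{\beta-1}$ and $C|N|^{-2}$. Inversion along $\partial\mathcal S$ shows that both kernels are holomorphic for $|\arg y|<\pi/6$. For bounded $y$ with $|\arg y|\le\pi/12$ it gives $|K|\le C|y|^{-\beta}$ and $|\bar K|\le C$. We have
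\begin{equation}
Eh=K*\partial_yh,\qquad E^{-1}g=\bar K*\partial_y^\mu g ,
\end{equation}
provided that $h$ vanishes at $y=0$, and that $g$ vanishes there to order $\mu$.

Let $\Omega$ be the open rhombus in the $z$ plane with long diagonal $[z_0/2,1]$ and half-angle $\pi/24$ at both ends. For $z\in\bar\Omega$ we integrate along the segment $z_\tau=1-\tau(1-z)$,
\begin{equation}
(K*u)(z)=\int_0^1K(y-y_\tau)\,u(z_\tau)\,\frac{2(1-z)}{z_\tau}\,d\tau,\qquad y-y_\tau=2(1-z)\int_\tau^1\frac{d\tau'}{z_{\tau'}} .
\label{conv}
\end{equation}
Both $1-z$ and $z_{\tau'}$ have argument at most $\pi/24$ in modulus. Hence $|\arg(y-y_\tau)|\le\pi/12$, and $|y-y_\tau|$ is comparable to $(1-\tau)|1-z|$. Eq.~\ref{conv}, and its analogue for $\bar K$, thus continue the convolutions holomorphically to $\Omega$. Since ellipses are convex, $|\Phi(z_\tau)|\le|\Phi(z)|$.

\emph{An approximation lemma.} The curve $\Gamma=\Phi(\partial\Omega)$ meets the unit circle only at $t=1$, and does so at a non-zero angle. On $\Gamma$ we therefore have $|t|-1\ge c|t-1|$ and ${\rm Re}\,s\ge c|s|$, while $|1-z|$ is comparable to $|t-1|^2$ and to $|s|^2$. Define
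\begin{equation}
\Psi_0(t)=t^J\prod_{j=1}^{J^2}\frac{s_j+s}{s_j-s}.
\end{equation}
Its finite poles are the points $\Phi(z_j)$. Each factor has modulus one on the unit circle and at least one outside it. We claim that
\begin{equation}
|\Psi_0(t)|\ge e^{cJ}\qquad\text{for }t\in\Gamma\text{ with }|s|\ge2^{-J}.
\label{blaschke}
\end{equation}
If $|s|>1/2$, then $|t|\ge1+c$ and the factor $t^J$ suffices. Otherwise $J$ of the $s_j$ lie in $[|s|,2|s|)$, and each of them contributes a squared modulus $1+4s_j\,{\rm Re}\,s/|s_j-s|^2\ge1+c$.

Now let $v$ be bounded and holomorphic in $\Omega$, real on $I$, and continuous on $\bar\Omega\setminus\{1\}$. If $|v|\le M|1-z|^\beta|\Phi|^n$ on $\partial\Omega$, then in the maximum norm on $I$
\begin{equation}
\dist(v,\Pol_n)\le CM,\qquad\dist(v,r^{-1}\Pol_{n+J+J^2})\le CMe^{-cJ}.
\label{lemma}
\end{equation}
The proof uses the classical remainder formula for rational interpolation \cite{Walsh}. Let $z\in I\setminus\{1\}$ correspond to $\omega$ on the unit circle. Cauchy's formula reads
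\begin{equation}
v(z)=\frac1{2\pi i}\oint_\Gamma v\,\Big[\frac1{t-\omega}+\frac1{t-\omega^{-1}}-\frac1t\Big]dt .
\end{equation}
Multiply the first term in the bracket by $1-\Psi(\omega)/\Psi(t)$ and the second by $1-\Psi(\omega^{-1})/\Psi(t)$. The result is rational in $\omega$ and invariant under $\omega\to\omega^{-1}$, hence rational in $z$. For $\Psi=t^n$ it belongs to $\Pol_n$. For $\Psi=t^n\Psi_0$ it has at most simple poles at the $z_j$ and grows at most like $z^{n+J}$, so it belongs to $r^{-1}\Pol_{n+J+J^2}$. Since $|\Psi(\omega^{\pm1})|=1$ and $|t-\omega^{\pm1}|\ge c|t-1|$, the error is at most
\begin{equation}
CM\oint_\Gamma|t-1|^{2\beta-1}\,\frac{|t|^n}{|\Psi(t)|}\,|dt| .
\end{equation}
This is at most $CM$ in the first case. In the second case Eq.~\ref{blaschke} bounds it by $CM(e^{-cJ}+2^{-2\beta J})$, which proves Eq.~\ref{lemma}.

\emph{The second inclusion in Eq.~\ref{main}.} In $\bar\Omega$, Eq.~\ref{poly} gives $|\partial_y(wp)|\le Cn^2\|p\|_\infty|1-z|^{2\beta-1}|\Phi|^n$. By Eq.~\ref{conv} and the bound on $K$,
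\begin{equation}
|Ewp|\le Cn^2\|p\|_\infty\,|1-z|^\beta|\Phi|^n .
\end{equation}
Eq.~\ref{lemma} then yields $\dist(Ewp,W_+)\le Cn^2e^{-cJ}\|p\|_\infty$. It remains to show that
\begin{equation}
\|p\|_\infty\le Cn^C\|Ewp\| ,
\label{inverse}
\end{equation}
which also implies $\dim V_\theta=d(n+1)$. By Markov's inequality, some component satisfies $|p_i|\ge\|p\|_\infty/2$ on a $y$-interval of length $cn^{-2}$ which lies at a distance at least $cn^{-2}$ from $y=0$. Let $\phi\ge0$ be a smooth bump of unit integral, scaled to this interval. Since $wp=\partial_y^\mu(\bar K*Ewp)$, integration by parts gives
\[
cn^{-2b_{\max}}\|p\|_\infty\le\Big|\int\phi\,(wp)_i\,dy\Big|=\Big|\int\phi^{(\mu)}(\bar K*Ewp)_i\,dy\Big|\le Cn^{2\mu+1}\|Ewp\| ,
\]
as required.

The inputs considered in Eq.~\ref{absolute} vanish at $z=1$, and their derivatives are $O(|1-z|^{2\beta-1})$ in $\bar\Omega$ for some $\beta\in(0,1/2]$. The same use of Eqs.~\ref{conv} and \ref{lemma}, with $n=0$, gives $\dist(h_*,W_+)\le Ce^{-cJ}$ and hence Eq.~\ref{absolute}.

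\emph{The first inclusion in Eq.~\ref{main}.} Let $g\in W_-$. Its degree is at most $n-J$, and $\partial_y=-\frac z2\partial_z$ does not raise the degree. Hence $\partial_y^\mu g=(1-z)^{L-\mu}q$, where $q$ has degree at most $n-J$ and vanishes at every $z_j$. By Eq.~\ref{poly}, $M\equiv\|q\|_\infty\le Cn^C\|g\|$; here each division by $1-z$ costs at most one derivative. The function $q\,\Psi_0\,t^{-n}$ is holomorphic for $|t|>1$, including infinity. The maximum principle gives
\begin{equation}
|q|\le M|t|^n/|\Psi_0(t)|\qquad\text{for }|t|\ge1 .
\label{small}
\end{equation}
We insert this in Eq.~\ref{conv} for $E^{-1}g=\bar K*\partial_y^\mu g$, with $z\in\partial\Omega$.

If $z$ lies on one of the two sides ending at $1$, so does the whole segment $z_\tau$. Eq.~\ref{blaschke} then applies on the segment, except on a piece of length at most $C4^{-J}$, where we use $|\Psi_0|\ge1$. If $z$ lies on one of the other two sides, then $|\Phi(z)|\ge1+c$ and $|q(z_\tau)|\le M|\Phi(z)|^{n-J}$. In both cases
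\begin{equation}
|E^{-1}g|\le CMe^{-cJ}\,|1-z|^{L-\mu}\,|\Phi|^n\qquad\text{on }\partial\Omega .
\end{equation}
Since $L-\mu\ge b_{\max}+1$, the function $v=w^{-1}E^{-1}g$ satisfies the hypotheses of the lemma with constant $CMe^{-cJ}$. The first part of Eq.~\ref{lemma} provides $p\in\Pol_n^d$ with $\|v-p\|_\infty\le CMe^{-cJ}$. As $E$ is bounded, $\|g-Ewp\|=\|Ew(v-p)\|\le Cn^Ce^{-cJ}\|g\|$. This completes the proof of Eq.~\ref{main}.

\emph{Proof of Eq.~\ref{sharp}.} Let $\theta$ and $\theta'$ be the two parameter points. It suffices to find a subspace $U\subset V_{\theta'}$ and a constant $C_1$ with
\begin{equation}
\dim U\ge c\ln^2n,\qquad\dist(u,V_\theta)\ge n^{-C_1}\|u\|\quad\text{for all }u\in U .
\label{far}
\end{equation}
Indeed, take $\eps\le n^{-C_1}/4$. For $v\in V_\theta$ and $u\in U$ we have $\|u\|+\|v\|\le3n^{C_1}\|u+v\|$. The projection onto $W_+$ is therefore injective on $V_\theta\oplus U$, which is the first inequality. Next, $W_-$ projects injectively into $V_{\theta'}$. If the image contained some $u\in U$, $u\ne0$, then $\dist(u,V_\theta)\le2\eps\|u\|/(1-\eps)$, contradicting Eq.~\ref{far}. This gives the second inequality.

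In case (a) we work in the component whose exponent changes. With $\varphi$ as in Eq.~\ref{truth}, set
\begin{equation}
u_i=w\,(1-x)^\lambda\cos(n-i)\varphi\in V_{\theta'},\qquad
\mathcal L_j(h)=\int_{-\pi}^\pi\frac hw\,\sin^{2L}\!\varphi\,\cos(n+2L+j)\varphi\;d\varphi .
\end{equation}
For $j\ge1$ the functionals $\mathcal L_j$ are uniformly bounded and annihilate $V_\theta$. The function $G=(1-x)^\lambda\sin^{2L}\varphi$ is smooth except at $\varphi=0$, where it equals $|\varphi|^{\nu-1}$ times a smooth, even, positive function, with $\nu=2\lambda+2L+1$. Its cosine coefficients are therefore $\hat G(l)=c_0l^{-\nu}(1+O(1/l))$, where $c_0$ is a non-zero multiple of $\sin\pi\lambda$. Moreover
\[
2\mathcal L_j(u_i)=\hat G(i+j+2L)+\hat G(2n-i+j+2L).
\]
Take $\delta=8\pi^2/\ln n$ and $i_l=\lceil n^{1/4}e^{l\delta}\rceil$ for $0\le l\le\ln^2n/(32\pi^2)$, so that $i_l\le\sqrt n+1$. Then
\begin{equation}
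\frac2{c_0}\,(i_li_{l'})^{\nu/2}\,\mathcal L_{i_{l'}}(u_{i_l})=\Big(2\cosh\frac{(l-l')\delta}{2}\Big)^{-\nu}+O(n^{-1/4}).
\end{equation}
The Fourier transform of $(2\cosh\frac\tau2)^{-\nu}$ is $|\Gamma(\frac\nu2+i\xi)|^2/\Gamma(\nu)\ge ce^{-\pi|\xi|}$. By Poisson summation, the Toeplitz matrix on the right has all eigenvalues above $ce^{-\pi^2/\delta}=cn^{-1/8}$. The error matrix has norm $O(n^{-1/4}\ln^2n)$, which is smaller for large $n$. The matrix $\mathcal L_{i_{l'}}(u_{i_l})$ thus has an inverse of norm at most $n^C$, and the span of the $u_{i_l}$ satisfies Eq.~\ref{far}.

In case (b) the remainder $R$ is holomorphic in the whole strip $|{\rm Im}\,y|<2\pi$, including $y=0$. Now $E(N)$ is a constant times $N^{-\lambda}\exp\hat R(N)$, where $\hat R$ is the transform of $\int R\,d\ln Q^2$. Expanding the exponential in convolution powers shows that the kernel of $E$ is $y^{\lambda-1}$ times a function holomorphic in the strip. Integrating along the segment of Eq.~\ref{conv}, we find $Ewp=w(1-x)^\lambda v$. Here $v$ is holomorphic in a fixed ellipse $|\Phi|\le\rho$, $\rho>1$, and is bounded there by $C\|p\|_\infty\rho^n$. Truncating its Chebyshev series and using Eq.~\ref{inverse} gives
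\[
V_{\theta'}\subset_{\eps'}w\,(1-x)^\lambda\,\Pol_{n+J'},\qquad\eps'=Cn^C\rho^{-J'}.
\]
Let $U$ be the space constructed in case (a) for degree $n+J'$, and choose $J'=O(\ln n)$ so that $\eps'\ll n^{-C_1}$. The projection of $V_{\theta'}$ into the space on the right is injective, and its image has codimension $J'$. The image therefore meets $U$ in dimension at least $c\ln^2n-J'$. The preimage of this intersection satisfies Eq.~\ref{far} with adjusted constants.

\emph{Proof of Eqs.~\ref{spread} and \ref{envelope}.} Let $\Pi_\theta$ and $\Pi_\pm$ be the orthogonal projectors onto $\F V_\theta$ and $\F W_\pm$, and let $\Pi=\Pi_+-\Pi_-$. Then $|\Pi D|^2=\chi_-^2-\chi_+^2$. Eq.~\ref{main} and $\kappa\eps\le1/4$ imply $\|\F\|\,\|h\|\le2\kappa|\F h|$ on $V_\theta$, and hence
\begin{equation}
\|(1-\Pi_+)\Pi_\theta\|\le2\kappa\eps,\qquad\|(1-\Pi_\theta)\Pi_-\|\le\kappa\eps .
\label{proj}
\end{equation}
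The first bound gives $\|\Pi_\theta-\Pi_+\Pi_\theta\Pi_+\|\le4\kappa\eps$. Inserting $\Pi_+=\Pi_-+\Pi$ and using the second bound twice, we obtain
\begin{equation}
\|\Pi_\theta-\Pi_--Z_\theta\|\le6\kappa\eps,\qquad 0\le Z_\theta\equiv\Pi\,\Pi_\theta\Pi\le\Pi .
\label{Z}
\end{equation}
Since $\|Z_\theta-Z_{\theta'}\|\le1$, Eq.~\ref{spread} follows.

On $W_+$ write $X(h)=\ell\cdot\F h$ with $\ell\in\F W_+$. Then $\sigma_\pm=|\Pi_\pm\ell|$ and $|\ell|\le\kappa\|X\|/\|\F\|$. The fitted $h\in V_\theta$ has norm at most $2\kappa|D|/\|\F\|$ and lies within $\eps\|h\|$ of $W_+$. Thus $X_\theta$ equals $\ell\cdot\Pi_\theta D$ up to the last term of Eq.~\ref{envelope}. To the same accuracy, Eq.~\ref{Z} gives $X_\theta-\frac12(X_++X_-)=\ell\cdot(Z_\theta-\frac12\Pi)D$. Its modulus is at most $\frac12|\Pi\ell|\,|\Pi D|$, and $|\Pi\ell|^2=\sigma_+^2-\sigma_-^2$.

\emph{Proof of Eq.~\ref{fraction}.} Choose $J=O(\ln n)$ such that $\eps\le n^{-m-1}$, and take $n$ large. Let $e_j$ stand for $\F$ applied to $\psi\cos j\varphi$ in one component; sums over components are understood. These vectors satisfy $c\le|e_j|\le C$. By Parseval's identity in $\varphi$ they also satisfy $\sum_j(u\cdot e_j)^2\le C|u|^2$ for every $u$. Hence $\sum_j|\Pi'e_j|^2\le C\,{\rm rank}\,\Pi'$ for any orthogonal projector $\Pi'$.

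The modes with $j\le n/2$ lie almost in $W_-$. Indeed, by Cauchy's estimates the $l$-th derivative of $\psi/[(1-z)^Lr^{\mu+1}]$ is bounded on $I$ by $e^{CJ^2}C^l\,l!^2$. Its Chebyshev series, truncated at degree $n/4$, therefore has error at most $e^{CJ^2-c\sqrt n}$. We multiply this approximation by $(1-z)^Lr^{\mu+1}\cos j\varphi$, which is bounded by $(CJ)^{CJ^2}$, and obtain an element of $W_-$. Thus $|(1-\Pi_-)e_j|\le Ce^{-c\sqrt n}$ for $j\le n/2$.

The rank of $\Pi$ is $O(\ln^2n)$ and that of $\Pi_+$ is $O(n)$. For a sufficiently large constant $C_2$ it follows that
\begin{align}
\langle|\Pi D|^2\rangle&\le Ce^{-c\sqrt n}+(n/2)^{-2m-1}\sum_j|\Pi e_j|^2\le Cn^{-2m-1}\ln^2n ,\label{seen}\\
\langle\Bi_+^2\rangle&\ge(C_2n)^{-2m-1}\sum_{j\le C_2n}\big(|e_j|^2-|\Pi_+e_j|^2\big)\ge cn^{-2m}.
\end{align}
The covariance of the Gaussian vector $(1-\Pi_+)D$ has norm at most $Cn^{-2m-1}$, so the variance of $\Bi_+^2$ is at most $(C/n)\langle\Bi_+^2\rangle^2$. Except with probability $C/n$ we therefore have $\Bi_+\ge cn^{-m}$, and also $|D|^2\le n$. Eq.~\ref{better} then gives $\inf_\theta\Bi_\theta\ge cn^{-m}$. By Eq.~\ref{seen}, $|\Pi D|\le C\eta^{-1/2}n^{-m-1/2}\ln n$ except with probability $\eta$. Together with Eq.~\ref{spread} this proves Eq.~\ref{fraction}.

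Finally, Eq.~\ref{proj} gives $\Bi_+-2\kappa\eps|D|\le\Bi_\theta\le|(1-\Pi_-)D|+\kappa\eps|D|$. Since $\langle|(1-\Pi_-)D|^2\rangle\le Ce^{-c\sqrt n}+C\sum_{j>n/2}j^{-2m-1}$, we obtain $cn^{-2m}\le\langle\Bi_\theta^2\rangle\le Cn^{-2m}$, as stated in the main text.

\end{document}
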